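# Basins of Attraction of the Bairstow Map: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bairstow's root-finding method for a real cubic is a rational map of the plane. Its basins are drawn in Wagemakers' catalog of multistable systems under the assumption that an orbit missing the fixed point goes to an invariant line. I prove this for almost every initial condition and classify the outcomes for all real cubics with simple roots. The method converges almost everywhere unless two complex roots are closer to each other than to the real root. In that case there is exactly one other typical outcome, and its basin is riddled.

Labels, as in [1]:

- RB: riddled basin
- MAP: discrete map

## I. Introduction

A computed picture of basins shows the attractors that were found, but it cannot exclude others. This article replaces one entry of the catalog [1], "Eruptions in Non-Invertible Maps", by a theorem for the whole parameter family.

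Bairstow's method seeks a factor $Q(z)=z^2+uz+v$ of a polynomial by applying Newton's method to the two coefficients of the remainder. For
$$P(z)=(z-1)(z^2+z+a)=z^3+pz-a,\qquad p=a-1,$$
one step is
$$T(u,v)=\left(\frac{u^3+u(v-a+1)+a}{2u^2+v},\ \frac{v(u^2+a-1)+2au}{2u^2+v}\right).$$
The method commutes with real affine changes of $z$. Up to such changes, this family contains every real cubic with simple roots except $z^3+z$, which is treated in Sec. IV B. Each real root gives an attracting fixed point. For $a>1/4$ the only such point is $(1,a)$, and the other roots are $\rho,\bar\rho=-\frac12\pm i\beta$, with $\beta=\sqrt{a-1/4}$. The line $L=\{1+u+v=0\}$ is then invariant and chaotic.

Boyd [2] showed that invariant lines can prevent convergence. Billings and Curry [3] described the eruption that creates the chaos. Billings, Curry and Phipps [4,5] computed exact Lyapunov exponents on invariant lines and used them to locate Milnor attractors and riddling in the sense of [6]. I claim no novelty for the transverse exponent or the threshold it predicts. Gardini, Bischi and Fournier-Prunaret [7] explained the basin boundaries through focal points. To my knowledge, none of these works excludes other behavior on a set of positive area. The catalog takes $a=0.8$ and assigns to $L$ every orbit that has not converged after 200 steps.

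**Theorem 1.** *Let $a\ne 1/4,-2$, so that the roots are simple.*

*(a) If $a<1/4$, almost every orbit converges to one of the three fixed points.*

*(b) If $1/4<a<1$, almost every orbit either converges to $(1,a)$ or has distance to $L$ tending to zero. Both basins have positive area. The basin of $(1,a)$ is open and dense, so the basin of $L$ is riddled with it. Along almost every orbit attracted to $L$, the coordinate $u$ is asymptotically distributed by the Cauchy law with center $-1/2$ and scale $\beta$.*

*(c) If $a\ge1$, almost every orbit converges to $(1,a)$.*

Part (c) includes $a=1$, where the transverse exponent vanishes. Part (a) gives, for this family, the full-measure property that De Leo [8] conjectured for generic planar Newton maps with the maximal number of real solutions.

The proof starts from a logarithmic area form that $T$ doubles. Rational maps that rescale such forms are studied in [9,10], and Gu [11] uses a constant Jacobian and a preimage count for cyclic steepest descent. Here the doubling exactly balances the two preimages, so counting is not enough. I show instead that a typical recurrent point would have only real iterated preimages, and I then rule out such a tree of preimages. No numerical computation is used.

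## II. Analytical Methods

### A. An Area Form Doubled by the Map

Replace $v$ by $w=u^2+p-v$, and write $x=(u,w)$. With hats denoting images, the map becomes
$$\hat u=u+h,\qquad \hat w=h^2,\qquad h=-\frac{P(u)}{P'(u)-w}.\tag{1}$$
The fixed points are $(r,0)$ for the real roots $r$. For any root $r$, put $P_r(u)=P(u)/(u-r)$. Then
$$Q(r)=P_r(u)-w,\qquad \hat Q(r)=Q(r)\,\frac{h}{r-u}.\tag{2}$$
The second identity follows from $\hat Q(r)=P_r(u)+hP_r'(u)$ and $P'=P_r+(u-r)P_r'$.

The Jacobian of (1) is $2h\,\partial_wh=-2h^3/P(u)$. By (2), the product $\prod_rQ(r)$ is multiplied by $-h^3/P(u)$. Hence **$T$ has Jacobian exactly 2** with respect to the measure
$$dm=\text{const}\cdot\frac{du\,dw}{\left|\prod_rQ(r)\right|}.$$

A point with $w<0$ has no real preimage. A point with $w=\sigma^2$, $\sigma>0$, has two *children* $x_\pm=(s_\pm,w_\pm)$, where
$$s_\pm=u\pm\sigma,\qquad w_\pm=P'(s_\pm)\mp\frac{P(s_\pm)}{\sigma}=2w\pm\Big(3u\sigma-\frac{P(u)}\sigma\Big).\tag{3}$$
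Except when $P(s_\pm)=0$, these are its preimages.

The *backward walk* $y_0,y_1,\dots$ moves to either child with probability $1/2$, and is killed where $w\le0$. For $G\geq0$, a change of variables gives
$$\int G(x,Tx,\dots,T^kx)\,dm(x)=\int \mathbb E_y\,G(y_k,\dots,y_0)\,dm(y),\tag{4}$$
where killed paths contribute zero. Images and preimages of null sets are null. I therefore discard the orbits and trees that meet a singularity, a line $Q(r)=0$ or a line $P(u)=0$.

In the logarithms of the ratios $Q(r)/Q(r')$, the measure $m$ is a multiple of Lebesgue measure. So the sets
$$K_n=\{|Q(r)/Q(r')|\le e^n\text{ for all roots }r,r'\}$$
have finite measure. The main step is the following.

**Proposition 2.** *For each $n$, almost every orbit visits $K_n$ only finitely often.*

### B. Coordinates Near the Invariant Line

For $a>1/4$, put
$$\zeta=\frac{Q(\rho)}{Q(1)}=e^{\varphi+i\theta},\qquad U=e^{-\varphi},\qquad E(z)=\frac{|z-1|}{|z-\rho|}.$$
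In the projective coordinate $\zeta$, the fixed point is $0$ and $L$ is the line at infinity. Also $K_n=\{|\varphi|\le n\}$, and I normalize $dm=d\varphi\,d\theta/2\pi$. By (2),
$$\hat\zeta=\zeta\,\frac{1-u}{\rho-u},\qquad \hat\varphi=\varphi+\log E(u),\qquad U(x_\pm)=U(x)E(s_\pm).\tag{5}$$
For real $s$,
$$E(s)^{-2}=1+\frac{3s+p}{(s-1)^2}.\tag{6}$$

Write $u=-\frac12+\beta\cot\pi\vartheta$ with $0<\vartheta<1$, and set $f(\vartheta)=\log E(u)$. On the circle $\mathbb R/\mathbb Z$, the function $f$ is bounded above by some $M>0$. It is continuous except for a logarithmic singularity at $u=1$. Uniform $\vartheta$ corresponds to the Cauchy law for $u$, so Poisson's formula gives
$$\int_0^1f\,d\vartheta=\log\frac{|\rho-1|}{|\rho-\bar\rho|}=\frac12\log\frac{a+2}{4a-1}.\tag{7}$$
This is minus the transverse exponent, and it is positive exactly when $a<1$.

From (2),
$$\xi:=\frac{\zeta-1}{\rho-1}=\frac{u-\bar\rho}{Q(1)},\tag{8}$$
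so $\pi\vartheta\equiv\arg\xi \pmod\pi$. This has two consequences.

**(N1)** On the circles $\varphi=\text{const}\ge1$, the density of $\vartheta$ is uniformly bounded. As $\varphi\to\infty$ with $\theta$ fixed, $\pi\vartheta\to\theta+\text{const}$ modulo $\pi$. By (5), for almost every $\theta$ any fixed number of iterates converges to an orbit of $\vartheta\mapsto2\vartheta \bmod 1$.

**(N2)** For small $U$, we have $|Q(1)|\le CU|u-\rho|$. Since $w=|u-\rho|^2-Q(1)$, it follows that $\sigma=|u-\rho|+O(U)$. The half-angle formulas then give, uniformly in $u$,
$$\vartheta(x_+)=\frac{\vartheta}{2}+O(U),\qquad \vartheta(x_-)=\frac{\vartheta+1}{2}+O(U).$$

### C. The Tree of Preimages

Suppose that Proposition 2 fails. The rest of this section works under that assumption, and Secs. III and IV derive the contradiction.

The set $A$ of points of $K_n$ that return to $K_n$ infinitely often has $0<m(A)<\infty$. Splitting $A$ by first return time, as in Kac's argument, and using (4) gives
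$$m(A)=\int_A\mathbb P_y(\text{the walk returns to }A)\,dm(y).$$
So from almost every $y\in A$ the walk returns almost surely, and hence infinitely often.

Fix a typical such $y$. Let $\mathcal T$ be its tree of descendants, and let $\Gamma$ be the closure of $\mathcal T$ in the $(u,w)$ plane. From every node of $\mathcal T$, the walk is never killed and almost surely returns to $K_n$ infinitely often. No node lies in the basin of a fixed point, so $\Gamma$ contains no fixed point.

*Every point of $\Gamma$ has $w>0$, and its children (3) belong to $\Gamma$.* Indeed, near a point with $w=0$ and $P(u)\ne0$, formula (3) makes one of $w_\pm$ negative. A point with $w=0=P(u)$ is fixed. The second claim follows by continuity.

Put $D(z)=\frac34z^2+p$, and attach to each point of $\Gamma$ the numbers
$$t=u-\frac{P(u)}w,\qquad \kappa=w-\Big(u+\frac t2\Big)^2,\qquad b=\kappa-D(t).$$
They satisfy
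$$P(z)=(z-t)\big[(z+t/2)^2+\kappa\big]-b(z-u),\tag{9}$$
as one sees by comparing the coefficients of $z^3,z^2,z$ and evaluating at $z=u$. In particular,
$$P(t)=b(u-t)=bP(u)/w.\tag{10}$$
By (2), $Q(r)(u-r)=w(r-t)$. Hence $b\ne0$ on $\mathcal T$, and for $a>1/4$,
$$E(t)=U\,E(u).\tag{11}$$

Formula (3) reads
$$w_\pm=2w\pm\sigma(2u+t)=\pm\sigma(2s_\pm+t)=(s_\pm+t/2)^2+\kappa.\tag{12}$$
Thus $w_+w_-=4w\kappa$, so $\kappa>0$ on $\Gamma$. Writing $\Delta_\pm=t_\pm-t$, the children satisfy
$$\Delta_\pm=\pm\frac{\sigma b}{w_\pm},\qquad \kappa_\pm=\kappa-\frac b2-\frac{\Delta_\pm^2}4,\qquad b_\pm=\frac{\Delta_\pm P(s_\pm)}{w_\pm}.\tag{13}$$
The first identity is (9) at $z=s_\pm$. With (12) it gives $b=\Delta_\pm(2s_\pm+t)$, and the other two follow by substitution.

Let $Y$ be the closed set of finite limits of $t$ along sequences in $\Gamma$ with $|u|\to\infty$. Call a point *outer* if $u$ lies strictly to the right, or strictly to the left, of all real roots. Its *outward branch* consists of its repeated plus children in the first case and its repeated minus children in the second.

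**Lemma 3.**

*(i) Along repeated plus (minus) children, $u\to+\infty$ ($u\to-\infty$). Along an outward branch, $b$ keeps its sign and $t$ is monotone. If $b>0$ at the initial point $x$, then $t\to t'\in Y$ with $D(t')<\kappa(x)$. If $a>1/4$ and $b\ne0$, then $t-1$ has the sign of $b(u-1)$ and $|t-1|$ increases along the branch.*

*(ii) If $t$ is unbounded along repeated plus children, then $\Gamma$ has an outer point on the right with $b>0$. The set $Y$ is nonempty, and for $a>1/4$ it contains a point other than $1$.*

*(iii) If $t\in Y$, then $y(t)=(-t/2,D(t))$ belongs to $\Gamma$. With $\delta=-P(t)/D(t)$, its three numbers are*
$$t_1=t+\delta,\qquad \kappa_1=D(t)-\frac{\delta^2}4,\qquad b_1=-\frac{P(t)P(-t/2)}{D(t)^2}.$$
*In particular $\delta^2<4D(t)$. For $a>1/4$, $U(y(t))=E(t)E(-t/2)$.*

*(iv) If $t\in Y$ and $y(t)$ is outer with $b_1>0$, then $Y$ contains a point $t'$ with $|t'|<|t|$. For $a>1/4$ this applies to $t>1$, giving $t'<1$, and to $t<-2$, giving $t'>1$.*

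*Proof.* (i) If $u$ stayed bounded, then $\sigma\to0$ and $\Gamma$ would contain a point with $w=0$. The statements about signs follow from (10) and (13). When $b>0$, $\kappa$ decreases and $D(t)<\kappa$, so the monotone sequence $t$ is bounded.

(ii) By (i), an unbounded $t$ requires $b<0$ and $t\to-\infty$. For each fixed $C$, eventually $w=P(u)/(u-t)<P(u)/(u+C)$, and so $u-\sigma>C/2-1$. The minus child is therefore eventually outer on the right, and it has $b_->0$ by (13). For the last assertion, follow plus children from a node of $\mathcal T$ and apply (i).

(iii) Along a sequence defining $t$, (10) gives $b\to0$. Hence $\kappa\to D(t)$ and $\sigma=|u+t/2|+o(1)$. One child has $s\to-t/2$, and by (12) it converges to $y(t)$. The three formulas follow from $P(t)-P(-t/2)=\frac32tD(t)$. The value of $U$ follows from (5) and (11).

(iv) Apply (i) to $y(t)$ and use $\kappa_1\le D(t)$. ∎

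## III. Three Real Roots

**MAP**

*Proof of Proposition 2 for $a<1/4$.* For each root $r$,
$$P(t)=(t-r)\big[D(t)+(t/2+r)^2\big].\tag{14}$$
Moreover $4D(r)=-(r'-r'')^2<0$, where $r',r''$ are the other two roots. So for $t\in Y$, Lemma 3(iii) gives
$$(t-r)^2\le\delta^2<4D(t)<3(t^2-r^2),$$
that is, $(t-r)(t+2r)>0$.

Apply this to the extreme roots $r_{\min}<0<r_{\max}$. Either $t>r_{\max}$ and $-t/2<r_{\min}$, or $t<r_{\min}$ and $-t/2>r_{\max}$. In both cases $y(t)$ is outer with $b_1>0$. Lemma 3(iv), applied to a point of $Y$ of least modulus, gives a contradiction. ∎

*Proof of Theorem 1(a).* Put $c_j=Q(r_j)/P'(r_j)$. Then $\sum c_j=1$ and $u=\sum c_jr_j$. The fixed points are the vertices of the projective triangle $c_1c_2c_3=0$.

Consider an orbit that lies in no basin and eventually leaves every $K_n$. It stays away from the vertices. So at each late time one coordinate, say $c_1$, is negligible compared with the other two, and the ratio $\gamma=c_2/c_3$ is bounded away from $0$ and $\infty$. By (2),
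$$\hat\gamma=\gamma\,\frac{r_3-u}{r_2-u}=-\gamma^2(1+o(1)).$$
Thus $c_2$ and $c_3$ remain comparable, and $c_1$ remains the negligible coordinate.

The sequence $\log|\gamma|$ is bounded and doubles up to $o(1)$, so $\gamma\to-1$. This forces $|c_3|\to\infty$, $|u|\to\infty$ and $Q(r_1)=o(u)$. Then $v=O(u)$ and $\hat u=u/2+O(1)$, which contradicts $|u|\to\infty$. ∎

## IV. One Real Root

**MAP**

### A. A Close Complex Pair: $1/4<a\le1$

Here $p\le0$. By (6), $E\ge1$ on $(-\infty,0]$ and $E<1$ on $(1,\infty)$. Also, $E$ decreases on $[0,1]$. I prove Proposition 2 by excluding the possible points of $Y$ in six steps.

**Step 1: $Y$ misses $[-1.49,\,0.75]$.** For $t\in Y$, equation (14) and $\delta^2<4D$ give
$$|t-1|\Big(1+\frac{(1+t/2)^2}{D}\Big)<2\sqrt D .$$
The inequality survives when $D$ is increased to $3t^2/4$. Hence $|t^3-1|<1.3\,|t|^3$, which is false on this interval.

**Step 2: $Y$ misses $(0,1)$.** Otherwise let $t$ be its smallest point there. Start at $x_1=y(t)$, pass to $x_2=(x_1)_+$, and then take minus children $x_3,x_4,\dots$. Write $s_j$ for the $u$-coordinate of $x_j$.

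We have $\delta>0$, $b_1<0$ and $t_1>1$. Next, $s_2=\sqrt{D(t)}-t/2<0.37\,t$, so $b_2>0$ and $t_2<1$. By Lemma 3(i), $t_j\to t'\in Y$ with $t'<1$ and $D(t')<\kappa_2$.

By (13), $\kappa_2=\frac12(\kappa_1+D(t_1))-\frac14(t_1-t_2)^2$. Since $t_1-t_2>t+\delta-1>0$, we obtain
$$3t'^2<2t^2+2t-1+(t+2)\delta.$$
We also have $\delta<\sqrt3\,t$ and $\delta^3<4|P(t)|<12(1-t)$.

- If $\delta\le1.2$, the right side is below $6.6$.
- If $\delta>1.2$, then $t<0.856$ and $\delta<1.483$, and it is again below $6.6$.

Thus $|t'|<1.49$, and Step 1 gives $t'\in(0,1)$.

It remains to show that $t'<t$. By (12), $w_2=2D(t)+\sigma_1\delta$ lies between $2\sigma_1^2$ and $4\sigma_1^2$. Therefore $s_3=s_1+\sigma_1-\sigma_2\in(-2,-t/2)$.

Since $a\le 1$, we have $E(s)^2\ge(1-s)^2/(s^2+s+1)$. For $t/2\le y\le2$ this yields
$$E(-y)^2\ge1+\frac{3}{y+1/y-1}\ge1+\frac{3t}2.$$
It also yields $E(s_2)\ge(1-0.37t)/(1+0.37t)$. All later $s_j$ are negative, so (5) and (11) give
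$$\frac{E(t')}{E(t)}\ge E(s_1)E(s_2)E(s_3)\ge\frac{(1+1.5t)(1-0.37t)}{1+0.37t}>1.$$
Hence $t'<t$, a contradiction.

**Step 3: $Y$ misses $(1,\,1.49]$.** Otherwise Lemma 3(iv) gives a point of $Y$ in $(-1.49,1)$.

**Step 4: $-2\notin Y$.** The point $y(-2)$ has $u=1$ and $U=0$. If it belongs to $\Gamma$, take nodes of $\mathcal T$ converging to it. Their plus children are outer on the right, with $b\ne0$ and $U\to0$. Along the outward branches of these children, $U$ decreases and $E(t)\le U$. By Lemma 3(i), $Y$ then has points arbitrarily close to $1$ and different from $1$. This contradicts Steps 2 and 3.

**Step 5: $Y$ misses $(-2,\,-1.49)$.** Let $t=-X$ be such a point. Then $b_1<0$, and $\sigma_1>|\delta|/2\ge(1+X)/2>1$. So the plus child of $y(t)$ is outer on the right, with $b<0$.

Along its outward branch, $t_j<1$ decreases. Using $E(z)\le|z-1|/|z+\frac12|$, we get
$$E(t_j)\le E(-X)E(X/2)\le\frac{2-X}{X-1/2}<1.$$
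Hence $t_j>0$. The limit lies in $Y\cap[0,1)$, which is empty.

**Step 6.** The set $Y\setminus\{1\}$ is now closed, nonempty and contained in $(-\infty,-2)\cup(1,\infty)$. Lemma 3(iv), applied to a point of least modulus, gives a contradiction. ∎

### B. A Distant Complex Pair: $a>1$

For these parameters a tree need not die. I show instead that the walk can escape to $L$.

**The tree comes arbitrarily close to $L$.** Suppose that $U$ has a positive lower bound on $\Gamma$. Then $1\notin Y$, and there are two alternatives.

- If $Y$ meets $(1,\infty)$, then $E$ attains a minimum smaller than $1$ on $Y$, because $E\to1$ at infinity.
- Otherwise $Y\subset[-2,1)$ by Lemma 3(iv), so the minimum is again attained. In this case $t$ is bounded along repeated plus children, by Lemma 3(i) and (ii).

Let $t$ be a minimizer, and put $x_1=y(t)$ and $x_{j+1}=(x_j)_+$. Then $U(x_j)=E(t)\prod_{i\le j}E(s_i)$. I claim that the factors after the first are below $1$, and that the infinite product is below $1$.

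If $3s_1+p>0$, the claim follows from (6). Otherwise put $\tau=t/2\ge p/3>0$. Then $3\tau^2<\sigma_1^2\le3\tau^2+3\tau$, and so
$$0.73\,\tau<s_2<1+\tfrac34\tau .$$
In particular $E(s_j)<1$ for $j\geq2$. Put $g=\tau/(\tau^2-\tau+1)$, which satisfies $g\le\frac43\min(\tau,1/\tau)$. By (6),
$$E(s_1)^2<1+3g,\qquad E(s)^{-2}>1+\frac{3s}{(s-1)^2}\quad(s>0).$$
It suffices to find $j\ge2$ with $s_j/(s_j-1)^2\ge g$.

- If $s_2>1$, then $s_2/(s_2-1)^2>1/(s_2-1)>4/(3\tau)\ge g$.
- If $s_2<1$ and $\tau\ge0.35$, it is enough that $0.73(\tau^2-\tau+1)\ge(1-0.73\tau)^2$. This reads $0.1971\tau^2+0.73\tau\ge0.27$, which holds.
- If $\tau<0.35$, then $\delta>0$, so $2\sigma_1^2<w_2<4\sigma_1^2$ as in Step 2. Since $\sigma_1<1.2$, we get $3\tau<s_3<3.6$. Hence $s_3/(s_3-1)^2\ge\min(3\tau,0.53)>g$.

This proves the claim. By (11), $\lim E(t_j)<E(t)$. In both alternatives the eventually monotone sequence $t_j$ is bounded. Its limit belongs to $Y$ and contradicts minimality. Thus $\inf_{\mathcal T}U=0$.

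**The walk can escape.** By (7), $\int f<0$. Choose $\eta>0$ so that the continuous function $\tilde f(\vartheta)=\sup_{|\vartheta'-\vartheta|\le3\eta}f(\vartheta')$ still has negative mean. Choose $U_0$ so that the errors in (N2) are at most $\eta$ when $U\le U_0$.

Let $d_k\in\{0,1\}$ be the coin tosses of the walk, with $0$ for plus. Put $\psi_k=(\psi_{k-1}+d_k)/2$, where $\psi_0$ is uniform and independent of the tosses. This sequence is stationary and ergodic, so $\sum_{j\le k}\tilde f(\psi_j)\to-\infty$ almost surely. With probability at least $1/2$, all these sums lie below some fixed constant.

As long as $U\le U_0$, we have $|\vartheta(y_k)-\psi_k|\le2\eta+2^{-k}$. Therefore
$$\log U(y_k)\le\log U(y_0)+C+\sum_{j\le k}\tilde f(\psi_j),$$
with $C$ independent of $y_0$. Start at a node of $\mathcal T$ where $U$ is sufficiently small. By induction, with probability at least $1/2$ the walk stays in $\{U\le U_0\}$ and $U\to0$. It then returns to $K_n$ only finitely often. This contradiction completes the proof of Proposition 2. ∎

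For the cubic $z^3+z$, replace the real root $1$ by $0$ and $\rho$ by $i$. Then $E<1$ everywhere, so the minimum above is below $1$ and the claim is immediate. The mean of $f$ is $-\log2$, and the rest of the proof of Theorem 1(c) applies unchanged.

## V. The Basin of the Invariant Line

**RB, MAP**

Let $a>1/4$. For large $n$, the region $\varphi<-n$ lies in the basin of the fixed point. Proposition 2 therefore gives a dichotomy: *almost every orbit either converges to the fixed point or satisfies $\varphi\to+\infty$.*

An orbit of the second kind enters, for some integer $n$, the set
$$W=\{x:\ \varphi(x)\le n<\varphi(T^kx)\text{ for all }k\ge1,\ \ \varphi(T^kx)\to\infty\}.$$
A backward path meets $W$ at most once. So (4) gives, for every measurable set $F$,
$$\sum_{k\ge0}m(W\cap T^{-k}F)\le m(F).\tag{15}$$

### A. Zero Area for $a\ge1$

Fix $N$, take $\ell>n+NM$, and let $F_\ell=\{\varphi\le\ell<\varphi\circ T^N\}$. Every orbit starting in $W$ visits $F_\ell$ at least once in each residue class of times modulo $N$. Hence $N\,m(W)\le m(F_\ell)$.

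The set $F_\ell$ lies in the strip $\ell-NM<\varphi\le\ell$. By (N1) and bounded convergence,
$$\lim_{\ell\to\infty}m(F_\ell)=\int_0^1\Big(\sum_{j<N}f(2^j\vartheta)\Big)^+d\vartheta .$$
Divide by $N$ and let $N\to\infty$. The $L^1$ ergodic theorem gives $m(W)\le(\int f)^+$, which is zero by (7). This proves Theorem 1(c), including $a=1$. ∎

### B. Positive Area for $a<1$

Consider the entry set $I_\ell=\{\varphi\le\ell<\varphi\circ T\}$ and the exit set $O_\ell=\{\varphi\circ T\le\ell<\varphi\}$. As above, $m(I_\ell)\to\int f^+$.

On the circle $\varphi=\ell+y$, the set $\{f\le-y\}$ has angular measure $O(e^{-y})$ by (N1). Dominated convergence gives $m(O_\ell)\to\int f^-$. By (7), $m(I_\ell)>m(O_\ell)$ for large $\ell$.

The points of $I_\ell$ that later return to $\{\varphi\le\ell\}$ have total measure at most $m(O_\ell)$. This follows from (4), because a backward path from $O_\ell$ has at most one first visit to $\{\varphi\le\ell\}$. So a set of positive measure stays in $\{\varphi>\ell\}$ forever. By the dichotomy, $\varphi\to\infty$ almost everywhere on it.

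To pass to Euclidean distance, note that $F=\{\varphi>1,\ |u|>\varphi^2\}$ has finite measure by (N1). By (15) and the Borel–Cantelli lemma, almost every orbit with $\varphi\to\infty$ visits $F$ finitely often. Then (N2) gives $|1+u+v|=O(\varphi^2e^{-\varphi})\to0$.

### C. Riddling

By (8), $\Lambda=(1-u)/Q(1)$ equals $\frac{3}{2\beta}\operatorname{Im}\xi-\operatorname{Re}\xi$. It is therefore a real affine function of $\zeta$ that vanishes at $\zeta=1$. Equation (5) becomes
$$\hat\zeta=-\zeta\Lambda/\bar\xi .$$
Thus $T$ extends to $\mathbb C\setminus\{1\}$, and it sends the rest of the line $\Lambda=0$ to the fixed point.

By (2), $\Lambda=h/\hat Q(1)$. The two preimages of a point have opposite values of $h$, so they lie on opposite sides of this line. On subsets of either side, $T$ therefore doubles the measure $m$.

Suppose an open disk $\Omega$ in the $\zeta$ plane misses the basin of the extended map. Being open, it misses the whole line $\Lambda=0$, so it lies on one side. There $T$ is a local diffeomorphism away from $0$. Hence $T\Omega$ is again open, connected and disjoint from the basin. By induction, $m(T^k\Omega)=2^km(\Omega)$.

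But $T^k\Omega$ lies in a strip $-C\le\varphi\le C+kM$, whose measure is $O(k)$. This is impossible, so the basin of the extended map is dense. It is open and differs from the original basin by a null set. Every open set therefore contains positive area of the basin of the fixed point.

### D. Motion Along the Line

For an orbit $x_k$, let $d_k=0$ if $x_k$ is the plus child of $x_{k+1}$, and $d_k=1$ otherwise. If $\varphi\to\infty$, then (N2) gives
$$\vartheta(x_k)-\sum_{j\ge0}d_{k+j}2^{-j-1}\to0 .$$

Consider the points of $K_n$ whose orbits stay in $\{\varphi\ge-n\}$. By (4), those with a prescribed word $d_0\dots d_{k-1}$ have measure at most $2^{-k}(2n+kM)$. For a fixed block of digits and a fixed tolerance, only an exponentially small fraction of the words of length $k$ have an atypical frequency of that block.

By Borel–Cantelli, the digit sequence is normal for almost every such point. Hence $\vartheta(x_k)$ is equidistributed, and $u$ follows the Cauchy law. This completes the proof of Theorem 1(b). ∎

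## VI. Conclusions

For a real cubic with simple roots, Bairstow's method converges on an open dense set. It fails on a set of positive area exactly when there is a complex pair with $|\rho-\bar\rho|<|\rho-r|$, where $r$ is the real root. Almost every failing orbit is then attracted to the invariant line.

At the catalog's value $a=0.8$, the two basins in the picture are the only ones of positive area. In any bounded window, the area misclassified by its stopping rule tends to zero as the iteration limit grows. The boundary of the convergent basin has positive area, so the uncertainty exponent is zero. Cubics with repeated roots and polynomials of higher degree are not covered here.
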